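# A Nearly Query-Optimal Approximation Scheme for Metric Min-Sum Clustering

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine, up to logarithmic factors, how many *one versus all* distance queries are needed to find a near-optimal min-sum $k$-clustering of $n$ points in an unknown metric. We make no assumption about the instance. After $m=O(k\alpha^{-2}\log^2(k/\alpha))$ queries, a number independent of $n$, the costs of all $k$-clusterings can be evaluated simultaneously within a factor $1\pm\alpha$. From the same queries we compute a $(1+\alpha)$-approximate clustering in time $O(nm)+2^{\tilde O(k/\alpha^2)}$. The best previous approximation scheme takes time $n^{1+o(1)}\cdot 2^{2^{O(k\log(k/\alpha))}}$, and under Gap-ETH our exponent is optimal in $k$ up to logarithmic factors. If the instance has the $(1+\alpha,\epsilon)$ approximation stability property, our output is $\epsilon$-close to the target clustering, however small its clusters are. We also prove that $\Omega(k\alpha^{-2}\log k)$ queries are necessary, even on stable instances.

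## 1. Introduction

On a large dataset, measuring the distances can cost more than clustering the points. Voevodski et al. (2010) proposed a model for this situation, motivated by protein database search. The algorithm names a point and receives its distances to all other points, and it should do so as few times as possible. They showed that $O(k)$ such queries recover a target $k$-clustering with error $\epsilon$, under two assumptions. The first is the $(1+\alpha,\epsilon)$-property of Balcan et al. (2009): every $(1+\alpha)$-approximation of the $k$-median objective is $\epsilon$-close to the target. The second is that every target cluster has at least $(4+51/\alpha)\epsilon n$ points. They left the case of small clusters open.

Together, these assumptions force the data into well-separated cores. The underlying question is whether such structure is needed. Can about $k$ rows of the distance matrix be nearly as useful for clustering as the whole matrix?

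For $k$-median, coresets give an answer. A weighted sample of $O(k\alpha^{-2}\log n)$ points preserves the cost of every set of $k$ centers (Feldman and Langberg, 2011), and one can query these points. The *min-sum* objective, also studied by Balcan et al. (2009) and in the query model by Voevodski et al. (2011), is different. It adds up all distances within clusters, so almost all of its terms are never observed. Replacing the clusters by centers loses a factor of two.

We answer the question for min-sum in every metric, with three results.

1. After $\tilde O(k/\alpha^2)$ queries, the cost of **every** subset of the points can be estimated with relative error $\alpha$ plus additive error $\alpha\,\mathrm{OPT}/k$ (Theorem 2). In particular, the queries determine the cost of every $k$-clustering up to a factor $1\pm2\alpha$.
2. A $(1+\alpha)$-approximate clustering can be found in the time needed to read the answers, plus $2^{\tilde O(k/\alpha^2)}$ (Theorem 7). Under the $(1+\alpha,\epsilon)$-property for min-sum, this gives error below $\epsilon$ with no condition on cluster sizes (Corollary 8).
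3. Finding such a clustering requires $\Omega(k\alpha^{-2}\log k)$ queries (Theorem 12).

We choose landmarks with probability proportional to the *square root* $w(x)$ of the distance from $x$ to the earlier landmarks. The distance matrix then splits into a known part and a residual whose $(x,y)$ entry is at most $2w(x)w(y)$ in absolute value. With $w$ as vertex weights, the residual behaves like a dense graph, and we need the density of each set holding a $1/k$ fraction of the weight. We show that every such set can be imitated by a combination of $\tilde O(k/\alpha^2)$ sampled rows, and that a second sample identifies a suitable combination. To optimize, we guess a short description of each optimal cluster and rebuild the clustering greedily in thin layers.

**Related Work:** For constant $k$, Fernandez de la Vega et al. (2003) gave an approximation scheme for metric min-sum whose running time has the factor $n^{3k}$. Indyk (1999) gave an $n^{1+o(1)}$-time scheme for $k=2$. Czumaj and Sohler (2007) obtained ratio $4+\alpha$ in time $n^{1+o(1)}(k/\alpha)^{O(k)}$. In polynomial time for arbitrary $k$, Behsaz et al. (2015) obtained ratio $O(\log n)$, improving on Bartal et al. (2001).

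The closest work is that of Karthik et al. (2026). They use adaptive sampling to obtain a scheme with running time $n^{1+o(1)}2^{2^{O(k\log(k/\alpha))}}$, and they show that Gap-ETH rules out time $2^{o(k/\alpha)}\mathrm{poly}(n)$. Theorem 7 closes this exponential gap in $k$, up to logarithmic factors in the exponent.

Approximation stability for min-sum was studied with full distance information by Balcan et al. (2009) and Balcan and Braverman (2009). With few queries, Voevodski et al. (2011) obtain error $O(\epsilon/\alpha)$ when all clusters have at least $(6+240/\alpha)\epsilon n$ points. They assume stability for balanced $k$-median, which follows from the $(2+2\alpha,\epsilon)$-property for min-sum.

Several of our tools come from earlier work.

- Landmark selection combines farthest-first traversal (Gonzalez, 1985), adaptive sampling (Arthur and Vassilvitskii, 2007) as analyzed by Aggarwal et al. (2009), and density nets (Chan et al., 2006).
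- Weighting points to make a metric problem dense goes back to Fernandez de la Vega and Kenyon (1998).
- Lemma 5 adapts the proofs of margin bounds for voting classifiers (Schapire et al., 1998; Langford et al., 2001).
- Lemma 10 extracts samples of an unknown cluster from a distance-weighted sample, as Jaiswal et al. (2014) do for $k$-means.
- The greedy step descends from algorithms for dense graphs (Goldreich et al., 1998; Mathieu and Schudy, 2008).

## 2. Preliminaries

Let $d$ be a metric on a set $S$ of $n$ points. Distinct points may be at distance zero. A query at $x$ returns $d(x,y)$ for all $y\in S$.

We identify points and subsets with their indicator functions. For $X,Y:S\to\mathbb R$, a function $f$ on $S$ and a function $F$ on $S\times S$, write
$$|X|=\sum_xX(x),\qquad f(X)=\sum_xX(x)f(x),\qquad F(X,Y)=\sum_{x,y}X(x)Y(y)F(x,y).$$
A *fractional set* is a function $X:S\to[0,1]$, and its cost is $\Phi(X)=d(X,X)$. A *median* of $X$ is a point $z\in S$ minimizing $d(X,z)$. Averaging and the Cauchy–Schwarz inequality give
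$$|X|\,d(X,z)\le\Phi(X),\qquad \sum_xX(x)\sqrt{d(x,z)}\le\sqrt{\Phi(X)}.\tag{1}$$

A $k$-clustering is a partition of $S$ into $k$ possibly empty parts. A fractional $k$-clustering consists of $k$ fractional sets that sum to $1$. In both cases the min-sum cost $\Phi$ is the sum of the costs of the parts. Let $\mathrm{OPT}$ be the least cost of a $k$-clustering, and fix an optimal clustering $C_1^*,\dots,C_k^*$. Splitting a cluster never raises the cost, so we take its parts to be nonempty.

Two $k$-clusterings are *$\epsilon$-close* if, under some bijection between their parts, they disagree on fewer than $\epsilon n$ points.

**Definition 1** (Balcan et al., 2009). An instance has the *$(1+\alpha,\epsilon)$-property* for a target clustering $C_T$ if every $k$-clustering of cost at most $(1+\alpha)\mathrm{OPT}$ is $\epsilon$-close to $C_T$.

Throughout, $2\le k\le n$ and $0<\alpha\le1/2$. We set
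$$\eta=\alpha/c_0,\qquad m=\lceil c_1k\eta^{-2}\ln^2(k/\eta)\rceil,$$
where $c_0,c_1$ are sufficiently large absolute constants. Constants hidden in error terms $O(\eta)$ do not depend on $c_0$. The notation $\tilde O$ hides powers of $\log(k/\alpha)$ only. Arithmetic operations, including square roots, logarithms and rounding, take unit time.

## 3. Evaluating Clusters With Limited Distance Information

For a set $L$ of landmarks, let $\ell(x)$ be a landmark nearest to $x$. The *weight* of $x$ is $w(x)=\sqrt{d(x,\ell(x))}$. Algorithm 1 queries every point that it selects.

> **Algorithm 1: Landmark-Sketch$(S,k,\alpha)$**
>
> 1. Start $L$ with any point, and add a point farthest from $L$ until $|L|=k$. Let $R=\max_xd(x,\ell(x))$.
> 2. Repeat $20k+400$ times: add to $L$ a point drawn with probability proportional to its current weight.
> 3. Let $w_0$ be the current weights, and put $\kappa=w_0(S)/k+\sqrt{R/k}$.
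> 4. Add to $L$ another $\lceil k\ln(100k)\rceil$ points, drawn independently in proportion to $w_0$.
> 5. With $w$ the final weights, draw three independent samples $T_1,T_2,T_3$, each consisting of $m$ independent points from $\mu=w/w(S)$. These are not added to $L$.

If $R=0$, then step 1 reveals all distances and a clustering of cost zero. We therefore assume $R>0$. A draw is skipped if all weights are zero. Unless stated otherwise, $L,\ell,w$ denote the final values.

**Theorem 2.** *Landmark-Sketch makes $O(k\alpha^{-2}\log^2(k/\alpha))$ queries. Their answers determine an estimator $\widehat\Phi$ such that, with probability at least $0.96$, every fractional set $X$ satisfies*
$$|\widehat\Phi(X)-\Phi(X)|\le\alpha\,\bigl(\Phi(X)+\mathrm{OPT}/k\bigr).$$
*Each value $\widehat\Phi(X)$ can be computed in time $O(nm)+\mathrm{poly}(m)$.*

Summing over parts, the cost of every $k$-clustering is estimated within a factor $1\pm2\alpha$. The same queries therefore also suffice for min-sum clustering under any side constraints on the partition, such as prescribed sizes.

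The estimator is based on the decomposition $d=D+E$, where
$$D(x,y)=d(x,\ell(y))+d(\ell(x),y)-d(\ell(x),\ell(y)).$$
All of $D$ is known, and so is the row of $E$ at each queried point. The residual $E$ is symmetric, and
$$E(x,y)=\bigl[d(x,y)-d(\ell(x),y)\bigr]-\bigl[d(x,\ell(y))-d(\ell(x),\ell(y))\bigr].$$
Each bracket is at most $w(x)^2$ in absolute value. By symmetry,
$$|E(x,y)|\le2\min\{w(x),w(y)\}^2\le2w(x)w(y).\tag{2}$$

For a fractional set $X$, define
$$\bar w(X)=w(X)+\kappa,\qquad\Lambda(X)=\Phi(X)+\kappa^2.$$
We first show that $\kappa^2=O(\mathrm{OPT}/k)$ and $\bar w(X)^2=O(\Lambda(X))$. We then estimate $E(X,Y)$ with error $O(\eta)\bar w(X)\bar w(Y)$.

**Lemma 3.** *We always have $w(S)\le k\kappa$, $\max_xw(x)\le\kappa\sqrt k$ and $\mathrm{OPT}\le2n^2k\kappa^2$. With probability at least $0.99$, we also have $k\kappa^2\le121\,\mathrm{OPT}$.*

**Proof.** Assigning points to the nearest of the first $k$ landmarks costs at most $2n^2R$. Weights never increase, and $R\le k\kappa^2$. This gives the first three bounds. The first $k$ landmarks and the point farthest from them are pairwise at distance at least $R$, so $R\le\mathrm{OPT}$. It remains to show that $w_0(S)\le10\sqrt{k\,\mathrm{OPT}}$.

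We work in the metric $\sqrt d$. Let $z_i$ be a median of $C_i^*$, and let $r_i$ be the average of $\sqrt{d(x,z_i)}$ over $x\in C_i^*$. By (1),
$$V:=\sum_i|C_i^*|r_i\le\sum_i\sqrt{\Phi(C_i^*)}\le\sqrt{k\,\mathrm{OPT}}.$$
During step 2, call cluster $i$ *covered* if the current weights satisfy $w(z_i)\le4r_i$. The covered clusters have total weight at most $5V$.

An uncovered cluster has weight at most $\frac54|C_i^*|w(z_i)$. At least half of its points satisfy $\sqrt{d(x,z_i)}\le2r_i$, and each of them has weight at least $w(z_i)/2$. These points carry at least a fifth of the cluster's weight, and drawing one of them covers the cluster.

Hence, while $w(S)>10V$, each draw covers a new cluster with probability at least $1/10$. Once all clusters are covered, $w(S)\le5V$. By a Chernoff bound, $w(S)>10V$ at the end of step 2 with probability at most $e^{-(20k+400)/80}<0.01$. ∎

**Lemma 4.** *With probability at least $0.99$, every fractional set $X$ satisfies the following.*

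*(a) $\bar w(X)^2\le8\Lambda(X)$.*

*(b) Some landmark $c$ has $|X|\,d(X,c)\le11\Lambda(X)$.*

**Proof.** We claim that, with this probability, every $z\in S$ satisfies
$$w\bigl(\{x:d(x,z)<w(z)^2/3\}\bigr)\le\kappa.\tag{3}$$
This is trivial if $w_0(S)=0$. Otherwise, let $B_z$ be the smallest closed ball around $z$ with $w_0(B_z)\ge w_0(S)/k$, and let $r_z$ be its radius. Scan these balls by increasing radius, keeping each one that is disjoint from those already kept. At most $k$ are kept, so step 4 hits all of them with probability at least $0.99$.

Every $B_z$ meets a kept ball of radius at most $r_z$. Thus $w(z)^2\le3r_z$, and the set in (3) lies in a ball around $z$ of radius less than $r_z$. The minimality of $r_z$ and $w\le w_0$ give (3).

Now let $z$ be a median of $X$. A point $x$ outside the set in (3) has $w(x)^2\le d(x,z)+w(z)^2\le4d(x,z)$. By (1), $w(X)\le\kappa+2\sqrt{\Phi(X)}$, which gives (a).

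For (b), sum the inequality $w(z)\le w(x)+\sqrt{d(x,z)}$ with coefficients $X(x)$. This gives $|X|w(z)\le\kappa+3\sqrt{\Phi(X)}$. With $c=\ell(z)$,
$$|X|\,d(X,c)\le\Phi(X)+|X|^2w(z)^2\le11\Lambda(X).\qquad∎$$

If $w(S)=0$, then $E=0$ and there is nothing to estimate. Otherwise, restrict attention to the points of positive weight, since $E$ vanishes on the other rows and columns. Define
$$K(x,y)=\frac{E(x,y)}{2w(x)w(y)}\in[-1,1],\qquad\mathcal V=\{v:\ \|v\|_1\le1,\ |v(x)|\le k\mu(x)\text{ for all }x\}.$$
Since $w(S)\le k\kappa$, the vector $v_X(x)=X(x)w(x)/\bar w(X)$ lies in $\mathcal V$ for every fractional set $X$. Moreover,
$$E(X,Y)=2\bar w(X)\bar w(Y)K(v_X,v_Y).\tag{4}$$

The next lemma says that a combination of rows of $K$ that is small on a random sample is small on average over every set of measure $1/k$.

**Lemma 5.** *Fix a nonnegative vector $b$ with $\|b\|_1\le2m$, and let $T$ consist of $m$ independent points from $\mu$. With probability at least $0.99$,*
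$$|K(z,v)|\le\max_{t\in T}|K(z,t)|+2\eta$$
*for all $v\in\mathcal V$ and all vectors $z$ with $\|z\|_1\le2$ and $|z(x)|\le b(x)$ for every $x$.*

**Proof.** For such a $z$, write $f=K(z,\cdot)$ and $a=\max_T|f|$. Fix $\gamma\in[\eta,2]$, and put
$$s=\lceil32\gamma^{-2}\ln(16m)\rceil,\qquad p_\gamma=4s\ln(3m)/m.$$
We show that, except with probability $2(3m)^{-s}$, every $z$ satisfies
$$\mu\{y:|f(y)|>a+\gamma\}\le p_\gamma.\tag{5}$$

Form an alphabet with two symbols $\pm2K(x,\cdot)$ for each $x$, each of mass $b(x)/2$, and one symbol for the zero function, of mass $1$. The total mass is at most $3m$. The mass of a word of length $s$ is the product of the masses of its symbols.

Call a word *misleading* if the average $h$ of its symbols satisfies
$$\mu\{y:|h(y)|>\max_T|h|\}>p_\gamma/2.$$
For a fixed word, this requires $T$ to miss the smallest superlevel set of $|h|$ whose measure exceeds $p_\gamma/2$. That has probability at most $e^{-mp_\gamma/2}=(3m)^{-2s}$. The expected total mass of the misleading words is thus at most $(3m)^{-s}$. By Markov's inequality it is below $1/2$, except with probability $2(3m)^{-s}$.

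Suppose some $z$ violates (5). Draw $s$ symbols independently, taking $2\,\mathrm{sign}(z(x))K(x,\cdot)$ with probability $|z(x)|/2$ and zero with the remaining probability. Their average $h$ has mean $f$. By Hoeffding's inequality, for each $y$,
$$\Pr\bigl[|h(y)-f(y)|>\gamma/2\bigr]\le2e^{-s\gamma^2/32}\le1/(8m).$$
So with probability at least $1-\frac18-\frac14$, the error is at most $\gamma/2$ on all of $T$ and on at least half, by measure, of the set in (5). In that case the word is misleading. The probability of any word is at most its mass, so the misleading words have total mass above $1/2$. This proves the claim.

By a union bound, with probability at least $0.99$, (5) holds for all $\gamma\in\{\eta,2\eta,4\eta,\dots\}\cap[\eta,2]$. Since $|f|\le2$, every $y$ satisfies
$$|f(y)|\le a+\eta+\sum_\gamma\gamma\cdot\mathbf 1\bigl[|f(y)|>a+\gamma\bigr].$$
For $v\in\mathcal V$ we conclude that
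$$|f(v)|\le a+\eta+k\sum_\gamma\gamma p_\gamma\le a+\eta+O\Bigl(\frac{k\ln^2m}{\eta m}\Bigr)\le a+2\eta.\qquad∎$$

As $T_1$ and $T_2$ are independent, we may apply the lemma twice:

- **(A)** with $T=T_1$ and $b=\mathbf 1_{T_2}$;
- **(B)** with $T=T_2$ and $b=k\mu+\mathbf 1_{T_1}$.

Call the sketch *good* if both conclusions hold, together with those of Lemmas 3 and 4. This event has probability at least $0.96$ and does not involve $T_3$.

**Lemma 6.** *Suppose the sketch is good. For any fractional set $X$ we can compute a linear combination $e_X$ of the rows $E(t,\cdot)$, $t\in T_1$, such that every fractional set $Y$ satisfies*
$$|E(X,Y)-e_X(Y)|\le10\eta\,\bar w(X)\bar w(Y).$$
*Given $w(X)$ and the numbers $E(X,t)$ for $t\in T_2$, the coefficients take $\mathrm{poly}(m)$ time to find.*

**Proof.** If $E=0$, take $e_X=0$. Otherwise, let $\mathcal U_j$ be the set of vectors supported on $T_j$ with $\ell_1$ norm at most $1$. The minimax theorem and (A) give
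$$\min_{u\in\mathcal U_1}\max_{u'\in\mathcal U_2}K(v_X-u,u')=\max_{u'\in\mathcal U_2}\Bigl(K(u',v_X)-\max_{t\in T_1}|K(u',t)|\Bigr)\le2\eta.$$
This is a zero-sum game with at most $2m$ pure strategies per player and known payoffs in $[-2,2]$. It can be solved to accuracy $\eta$ in $\mathrm{poly}(m)$ time, for example by multiplicative weights. We obtain $u\in\mathcal U_1$ with $|K(v_X-u,t)|\le3\eta$ for all $t\in T_2$.

By (B), $|K(v_X-u,v_Y)|\le5\eta$ for every $Y$. Set
$$e_X(y)=\bar w(X)\sum_tu(t)E(t,y)/w(t).$$
Then $e_X(Y)=2\bar w(X)\bar w(Y)K(u,v_Y)$, and the claim follows from (4). ∎

**Proof of Theorem 2.** The algorithm makes $O(k\log k)+3m$ queries. Define $\widehat\Phi(X)=D(X,X)+e_X(X)$. For a good sketch, Lemmas 6 and 4 give
$$|\widehat\Phi(X)-\Phi(X)|\le80\eta\,\Lambda(X),\tag{6}$$
and Lemma 3 turns this into the stated bound.

If $X_l$ denotes the restriction of $X$ to the points with $\ell(x)=l$, then
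$$D(X,X)=2\sum_{l\in L}|X_l|\,d(X,l)-\sum_{l,l'\in L}|X_l||X_{l'}|\,d(l,l').\tag{7}$$
All sums over $S$ needed here and in Lemma 6 take $O(nm)$ time. ∎

## 4. Finding a Near-Optimal Clustering

Theorem 2 lets us compare any number of candidate clusterings without further queries. Algorithm 2 generates a small family of candidates that includes a near-optimal one. Its three ingredients, the groups, the list $\mathcal F$ and the procedure Build-Layers, are defined below.

> **Algorithm 2: Landmark-Min-Sum$(S,k,\alpha)$**
>
> 1. Run Landmark-Sketch, and partition $S$ into groups of similar points.
> 2. For each $(f_1,\dots,f_k)\in\mathcal F^k$, compute the fractional clustering Build-Layers$(f_1,\dots,f_k)$.
> 3. Among these, select $G=(G_1,\dots,G_k)$ minimizing $\sum_i\widehat\Phi(G_i)$.
> 4. Independently for each point $x$, put $x$ in cluster $i$ with probability $G_i(x)$.

**Theorem 7.** *On every metric instance, Landmark-Min-Sum returns a $k$-clustering of cost at most $(1+\alpha)\mathrm{OPT}$ with probability at least $0.9$. It makes $O(m)=O(k\alpha^{-2}\log^2(k/\alpha))$ queries and runs in time $O(nm)+2^{O(m\log(1/\alpha))}$.*

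Definition 1 gives an immediate consequence.

**Corollary 8.** *If the instance has the $(1+\alpha,\epsilon)$-property for $C_T$, then with probability at least $0.9$ the output is $\epsilon$-close to $C_T$. This holds for all cluster sizes, and the algorithm needs to know neither $\epsilon$ nor $\mathrm{OPT}$.*

For the rest of this section, fix $L,T_1,T_2$ so that the sketch is good. We first show that some near-optimal fractional clustering $X_1,\dots,X_k$ is constant on groups. We then show that $\mathcal F$ contains an approximation of each function $d(X_i,\cdot)$. Finally, we show that these approximations suffice to build a clustering that is almost as cheap.

Let $\tilde w(x)$ be the least number of the form $2^j\kappa/n$, with $j\ge0$ an integer, that is at least $w(x)$. Then $\tilde w(x)\le\max\{2w(x),\kappa/n\}$. Hence $\tilde w(X)\le2w(X)+\kappa$ for every fractional set, and $\tilde w(S)\le3k\kappa$.

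Two points belong to the same *group* if they have the same values of $\ell(x)$, of $\tilde w(x)$, and of all the integers
$$\Bigl\lfloor\frac{d(x,l)-d(\ell(x),l)}{\eta\,\tilde w(x)^2}\Bigr\rfloor\quad(l\in L),\qquad\Bigl\lfloor\frac{E(x,t)}{\eta\,\tilde w(x)w(t)}\Bigr\rfloor\quad(t\in T_2).\tag{8}$$
For $x$ in a group $\Gamma$, put $X_i(x)=|C_i^*\cap\Gamma|/|\Gamma|$. This defines a fractional $k$-clustering that does not depend on $T_3$.

**Lemma 9.** $\sum_i\Phi(X_i)\le(1+O(\eta))\mathrm{OPT}$.

**Proof.** Fix $i$, and write $C=C_i^*$ and $X=X_i$. They have equal mass in every group. By (8), for $l\in L$ and $t\in T_2$,
$$|d(X-C,l)|\le\eta\sum_{x\in C}\tilde w(x)^2,\qquad|E(X-C,t)|\le\eta\,\tilde w(C)w(t).$$
Let $c$ be the landmark given by Lemma 4(b) for $C$. Using (7) and $w(x)^2\le d(x,c)$,
$$|D(X,X)-D(C,C)|\le2\eta|C|\sum_{x\in C}\tilde w(x)^2\le2\eta\bigl(4|C|\,d(C,c)+\kappa^2\bigr)=O(\eta)\Lambda(C).$$

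For the residual we may assume $w(S)>0$. We have $w(X)\le\tilde w(X)=\tilde w(C)\le2w(C)+\kappa$. So $\omega=w(C)+w(X)+\kappa$ is at most $3\bar w(C)$.

The vector $z(x)=(X(x)-C(x))w(x)/\omega$ lies in $\mathcal V$. For $t\in T_2$ it satisfies $|K(z,t)|\le\eta\tilde w(C)/(2\omega)\le\eta$. By (B), $|E(X-C,Y)|\le6\eta\,\omega\bar w(Y)$ for every fractional set $Y$. Taking $Y=X$ and $Y=C$, and using Lemma 4(a), we get
$$|E(X,X)-E(C,C)|\le12\eta\omega^2=O(\eta)\Lambda(C).$$
Finally, $\sum_i\Lambda(C_i^*)=\mathrm{OPT}+k\kappa^2=O(\mathrm{OPT})$. ∎

We now define the list $\mathcal F$. Let $M=\lceil c_2\eta^{-2}\ln(k/\eta)\rceil$ for a large absolute constant $c_2$. We take $c_1$ large enough that $m\ge2kM$. A member of $\mathcal F$ is specified by:

- a center $c\in L$;
- a size $\sigma\in[1,n]$ that is a power of $1+\eta$;
- an offset $a=(\eta\kappa^2/n)(1+\eta)^j$, for an integer $0\le j\le c_2\eta^{-1}\ln(n/\eta)$;
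- points $q_1,\dots,q_M\in L\cup T_3$.

Given these, put
$$g(x,y)=d(x,c)+d(y,c)-d(x,y),\qquad\theta(x)=\min\{1,\sigma w(x)/\kappa\}.$$
For $q\in L$, let $\zeta_q=g(q,\cdot)$. For any point $q$ of positive weight, let
$$\zeta_q=g(\ell(q),\cdot)+\frac{g(q,\cdot)-g(\ell(q),\cdot)}{\theta(q)}.$$
Call $y$ *light* if $\tilde w(y)\le\eta\kappa/\sigma$. Set $y^*=\ell(y)$ if $y$ is light, and $y^*=y$ otherwise. The member of the list is the function
$$f(y)=a+\sigma\Bigl((1+2\eta)\,d(y^*,c)-\frac1M\sum_{j=1}^M\zeta_{q_j}(y^*)\Bigr).\tag{9}$$
It depends only on queried distances.

The first bound in the next lemma sums over all of $S$, although $X_i$ may be a tiny part of $S$. We need this because a greedy algorithm is attracted to exactly those points whose cost is underestimated.

**Lemma 10.** *With probability at least $0.98$ over $T_3$, for every $i$ there is $f_i\in\mathcal F$ with*
$$\sum_{y\in S}\max\{0,\,d(X_i,y)-f_i(y)\}\le O(\eta)\Lambda(X_i),\qquad f_i(X_i)\le\Phi(X_i)+O(\eta)\Lambda(X_i).$$

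**Proof.** Fix $X=X_i$, and write $\nu=|X|\ge1$ and $\Lambda=\Lambda(X)$. Take $c$ from Lemma 4(b), and choose $\sigma\le\nu\le(1+\eta)\sigma$. Put $\tau=\kappa^2/\sigma^2$ and $a_0=d(X,c)+2\eta\sigma\tau$. By Lemmas 3, 4 and 9, $\eta\kappa^2/n\le a_0\le O(n^3\kappa^2)$. So we can choose an offset $a\in[a_0,(1+\eta)a_0]$.

*An unbiased estimate.* A *trial* picks $x$ with probability $X(x)/\nu$. With probability $\theta(x)$ it keeps $x$ and outputs $q=x$. Otherwise it outputs $q=\ell(x)$. Then $\mathbb E\,\zeta_q(y)=g(X,y)/\nu$ for every $y$.

The triangle inequality gives $0\le g(x,y)\le2\min\{d(x,c),d(y,c)\}$ and $|g(x,y)-g(\ell(x),y)|\le2w(x)^2$. If $\theta(x)=1$, then $\zeta_q=g(x,\cdot)$. If $0<\theta(x)<1$, then $w(x)^2\le w(x)^2/\theta(x)\le\tau$. If $\theta(x)=0$, then $w(x)=0$. In all cases,
$$|\zeta_q(y)|\le2d(y,c)+2\tau,\qquad|\zeta_q(y)|\le2d(x,c)+4\tau.\tag{10}$$

*Obtaining trials from $T_3$.* If $w(S)=0$, every trial outputs a landmark, so assume $w(S)>0$. A trial keeps $x$ with probability
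$$\pi(x)=X(x)\theta(x)/\nu\le w(x)/\kappa\le k\mu(x).$$
Process each draw $t$ of $T_3$ as follows. With probability $\pi(t)/(k\mu(t))$, emit a trial that keeps $t$. Otherwise, with probability $(1-\pi(S))/(k-\pi(S))$, emit an independent trial conditioned on not keeping its point.

Each draw independently emits a correctly distributed trial with probability exactly $1/k$. Except with probability $e^{-M/4}$, at least $M$ trials are emitted. Thus $M$ independent trials $(x_j,q_j)$ can be coupled with $T_3$ so that, outside this event, all $q_j$ lie in $L\cup T_3$.

*Concentration.* Let $\Delta(y)=\frac1M\sum_j\zeta_{q_j}(y)-g(X,y)/\nu$. Call $y$ *bad* if $|\Delta(y)|>\eta(d(y,c)+\tau)$. By (10) and Hoeffding's inequality, each point is bad with probability at most $p=2e^{-M\eta^2/8}$.

Since $\tilde w(S)\le3k\kappa$, at most $3k\nu/\eta$ points are not light. Except with probability $|L|p+3k^2p/\eta^2$, no landmark is bad and at most $\eta\nu/k$ of the points that are not light are bad. In that case the set $B=\{y:y^*\text{ is bad}\}$ has at most $\eta\nu/k$ elements.

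The second bound in (10) shows that all $y$ satisfy
$$|\Delta(y)|\le Z:=\frac2M\sum_jd(x_j,c)+4\tau+\frac{2d(X,c)}\nu.$$
Here $\mathbb EZ=O(\Lambda/\nu^2)$. So $Z=O(k\Lambda/\nu^2)$ except with probability $1/(100k)$. For large $c_2$, the failure probabilities sum to at most $1/(50k)$. Outside the failure events, $\sigma Z|B|=O(\eta)\Lambda$.

*The error of $f$.* We have
$$d(X,y^*)=d(X,c)+\nu\bigl[d(y^*,c)-g(X,y^*)/\nu\bigr],$$
and the bracket is at most $d(y^*,c)$ in absolute value. Replacing the factor $\nu$ in front of it by $\sigma$ therefore changes the right side by at most $\eta\sigma d(y^*,c)$. Also, $|d(X,y)-d(X,y^*)|\le\nu\eta^2\tau\le\eta\sigma\tau$. Comparing with (9),
$$-\sigma Z\,\mathbf 1_B(y)\ \le\ f(y)-d(X,y)\ \le\ \eta a_0+4\eta\sigma\bigl(\tau+d(y^*,c)\bigr)+\sigma Z\,\mathbf 1_B(y).$$
The left inequality gives the first claim. For the second, sum the right inequality with coefficients $X(y)$, and use $d(y^*,c)\le d(y,c)+\tau$, $\nu d(X,c)\le11\Lambda$ and $\nu\sigma\tau\le2\kappa^2$. A union bound over $i$ completes the proof. ∎

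Build-Layers assigns a $1/N$ fraction of every point in each of $N=\lceil k/\eta\rceil$ rounds. Its score adds an estimate of the distance to the mass already placed and a prediction of the distance to the mass still to come.

> **Algorithm 3: Build-Layers$(f_1,\dots,f_k)$**
>
> 1. Set $G_1=\dots=G_k=0$.
> 2. For $r=1,\dots,N$:
>    - Put $\lambda_r=(N-r+1)/N$, and compute $e_i=e_{G_i}$ for each $i$ by Lemma 6.
>    - For each group $\Gamma$ in turn, choose $i$ minimizing $D(G_i,\Gamma)+e_i(\Gamma)+\lambda_rf_i(\Gamma)$, and add $\Gamma/N$ to $G_i$.
> 3. Return $G=(G_1,\dots,G_k)$.

Within a round, $D(G_i,\Gamma)$ uses the current $G_i$, while $e_i$ stays fixed.

**Lemma 11.** *For the functions of Lemma 10, Build-Layers returns $G$ with $\Phi(G)\le(1+O(\eta))\mathrm{OPT}$.*

**Proof.** Let $G_i^r$ be the state after round $r$, and let $A_i^r$ be the union of the groups that choose $i$ in round $r$. Thus $G_i^r=\frac1N\sum_{r'\le r}A_i^{r'}$. In this proof $G_i$ denotes the final state, and $H_i$ the state just before the step under discussion.

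Each $X_i$ is constant on $\Gamma$, and these $k$ constants sum to $1$. The chosen score is at most the average of the $k$ scores with these coefficients. Divide this inequality by $N$, sum over all steps, and replace $D(H_i,\Gamma)+e_i(\Gamma)$ by its true value $d(H_i,\Gamma)$. On the right side use $H_i\le G_i^r$. We obtain
$$P+\frac1N\sum_{r,i}\lambda_rf_i(A_i^r)\ \le\ \frac1N\sum_{r,i}d(G_i^r,X_i)+\frac{N+1}{2N}\sum_if_i(X_i)+\mathrm{Err}.\tag{11}$$
Here $P$ is the sum over steps of $d(H_i,\Gamma/N)$ for the chosen $i$, and $\mathrm{Err}$ is the total error of the replacement. We treat the terms in turn.

*The term $P$.* A step raises the cost by $2d(H_i,\Gamma/N)+\Phi(\Gamma)/N^2$. Points of a group share a landmark and a value of $\tilde w$, so $\Phi(\Gamma)\le2\tilde w(\Gamma)^2$. Therefore
$$\Phi(G)\le2P+2\tilde w(S)^2/N\le2P+O(\eta)\mathrm{OPT}.$$

*The cross terms.* Exchanging the order of summation gives $\sum_rd(G_i^r,X_i)=\sum_r\lambda_r\,d(A_i^r,X_i)$. By the first bound of Lemma 10, $d(A_i^r,X_i)\le f_i(A_i^r)+O(\eta)\Lambda(X_i)$. So the first term on the right of (11) exceeds the second term on the left by at most $O(\eta)\mathrm{OPT}$.

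*The error.* The error in a single score is
$$\bigl[e_i(\Gamma)-E(G_i^{r-1},\Gamma)\bigr]-E(H_i-G_i^{r-1},\Gamma).$$
By (2), the last term is at most $2w(S)w(\Gamma)/N$ in absolute value. Its total contribution is at most $4w(S)^2/N=O(\eta)\mathrm{OPT}$.

For the bracket, we first sum over all groups in a round, and then apply Lemma 6 with $Y=A_i^r$ and $Y=X_i$. The average of $\bar w(A_i^r)$ over $r$ equals $\bar w(G_i)$. The contribution is therefore at most
$$\frac{10\eta}N\sum_{r,i}\bar w(G_i^{r-1})\bigl(\bar w(A_i^r)+\bar w(X_i)\bigr)\le10\eta\sum_i\bar w(G_i)\bigl(\bar w(G_i)+\bar w(X_i)\bigr).$$
By Lemmas 3, 4(a) and 9, this is $O(\eta)(\Phi(G)+\mathrm{OPT})$.

Lemmas 9 and 10 also give $\sum_if_i(X_i)\le(1+O(\eta))\mathrm{OPT}$. Substituting into (11) yields
$$\Phi(G)\le(1+O(\eta))\mathrm{OPT}+O(\eta)\Phi(G),$$
and the lemma follows for small $\eta$. ∎

**Proof of Theorem 7.** With probability at least $0.94$, the sketch is good and the conclusion of Lemma 10 holds. By Lemma 11, some candidate then costs at most $(1+O(\eta))\mathrm{OPT}$. Inequality (6) holds for all candidates at once, so the selected $G$ satisfies a bound of the same form.

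Since $d(x,x)=0$, the clustering $C$ produced in step 4 has expected cost exactly $\Phi(G)$. The variable $\Phi(C)-\mathrm{OPT}$ is nonnegative and has mean $O(\eta)\mathrm{OPT}$. For large $c_0$, Markov's inequality shows that it exceeds $\alpha\,\mathrm{OPT}$ with probability at most $0.04$.

All queries are made by Landmark-Sketch. The running time is established in Section 5. ∎

## 5. Implementation of Landmark-Min-Sum

Landmark-Sketch spends $O(n)$ time per query. Computing the integers (8) and radix sorting the points into groups takes $O(nm)$ time. Within the same bound we record, for each group $\Gamma$, its landmark and the numbers $|\Gamma|$, $w(\Gamma)$, $\tilde w(\Gamma)$, and $d(\Gamma,q)$ for all queried points $q$.

Steps 2 and 3 of Algorithm 2 use only these records and the distances between queried points. If groups $\Gamma,\Gamma'$ have landmarks $l,l'$ and $t$ is queried, then
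$$D(\Gamma,\Gamma')=|\Gamma'|\,d(\Gamma,l')+|\Gamma|\,d(\Gamma',l)-|\Gamma||\Gamma'|\,d(l,l'),$$
$$E(\Gamma,t)=d(\Gamma,t)-d(\Gamma,\ell(t))-|\Gamma|\bigl(d(l,t)-d(l,\ell(t))\bigr).$$
Every fractional set that occurs is constant on groups, so these values suffice to compute $e_X$ and $\widehat\Phi$. The points of a group are either all light or all not light. On each group, (9) is thus an affine function of the distances to queried points, and $f(\Gamma)$ is also determined by the records.

By Lemma 3, $\tilde w$ takes $O(\log n)$ values. Each integer in (8) takes $O(1/\eta)$ values. The number of groups is therefore at most $2^{O(m\log(1/\eta))}\log n$. The number of guesses is
$$|\mathcal F|^k\le\Bigl(|L|\,(|L|+m)^M\cdot O\bigl(\eta^{-2}\log^2(n/\eta)\bigr)\Bigr)^k=2^{O(m)}(\log n)^{2k}.$$
Each guess takes time polynomial in $m$ and the number of groups. Steps 2 and 3 therefore take time $2^{O(m\log(1/\eta))}(\log n)^{O(k)}$.

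The inequalities $xy\le x^2+y^2$ and $(\log n)^{O(k)}\le n+k^{O(k)}$ bound this by $n+2^{O(m\log(1/\alpha))}$. Step 4 takes $O(nk)$ time, which gives the total stated in Theorem 7.

## 6. A Lower Bound on the Number of Queries

A planted partition shows that the number of queries in Theorem 7 and Corollary 8 is optimal up to logarithmic factors, regardless of running time. The same then holds for Theorem 2, since minimizing the estimated cost gives a $(1+O(\alpha))$-approximation.

**Theorem 12.** *Let $k\ge2$ and $0<\alpha\le1/400$, and let $n$ be sufficiently large in terms of $k$ and $\alpha$. A randomized algorithm needs $\Omega(k\alpha^{-2}\log k)$ queries in the worst case to do either of the following with probability at least $1/2$:*

*(a) find a $(1+\alpha)$-approximate clustering of any $n$-point instance;*

*(b) find a clustering $1/10$-close to the target of any $n$-point instance with the $(1+\alpha,1/10)$-property.*

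**Proof.** Put $\beta=200\alpha$. Give the points independent uniform labels in $\{1,\dots,k\}$, and let the label classes be the target. Independently for each pair, set the distance to $1$ with probability $1/2+\beta$ if the labels agree, and with probability $1/2$ if they differ. All remaining distances are $2$. This is always a metric.

*The instance is stable.* For a $k$-clustering, let $p$ count the ordered pairs in a common cluster, and let $p'$ count those among them whose labels agree. Put $p_0=n^2/k$, so that $p\ge p_0$. By Hoeffding's inequality and a union bound over the $k^n$ clusterings, the following holds with probability $1-o(1)$. Every class has size $(1+o(1))n/k$, and every clustering costs $\frac32p-\beta p'+o(n^2)$.

The target then costs $(\frac32-\beta+o(1))p_0$. Hence a $(1+\alpha)$-approximation satisfies
$$(\tfrac32-\beta)(p-p_0)+\beta(p-p')\le2\alpha p_0.$$
Both terms are nonnegative, so $p-p'\le0.01p_0$ and $p'\ge0.99p_0$.

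Call the intersection of a cluster with a class *large* if it has more than $0.6n/k$ points. If $n'$ points lie in large intersections, then $p'\le(n/k)(0.6n+0.41n')$, so $n'\ge0.95n$. No class has two large intersections.

A point in a large intersection whose cluster has another one contributes at least $0.6n/k$ to $p-p'$. There are thus fewer than $0.02n$ such points. The remaining large intersections match clusters to classes and cover at least $0.93n$ points. So the instance has the $(1+\alpha,1/10)$-property. An algorithm of either kind must therefore output a clustering $1/10$-close to the target with probability at least $0.4$.

*Each query reveals little.* Suppose the algorithm makes at most $q$ queries, and fix its random bits so that this success probability is retained. Compare the distribution of its answers, given the labels, with their distribution when all distances are independent and uniform on $\{1,2\}$.

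A newly revealed pair adds at most $4\beta^2$ to the Kullback–Leibler divergence if its labels agree, and nothing otherwise. The expected size of the largest class is at most $2n/k$. By the chain rule, the mutual information $I$ between the labels and the answers is at most $8\beta^2qn/k$.

A fixed output is $1/10$-close to at most $k!\,e^{0.33n}k^{0.1n}\le k^{0.6n}$ of the $k^n$ labelings. Fano's inequality gives $0.4\le(I+\ln2)/(0.4\,n\ln k)$. Hence $q=\Omega(k\beta^{-2}\ln k)$. ∎

## 7. Conclusion and Open Questions

The query complexity of $(1+\alpha)$-approximate min-sum clustering is $\tilde\Theta(k/\alpha^2)$. This many rows of the distance matrix determine the approximate cost of every $k$-clustering, with no assumption of separation, balance or stability. They also yield a near-optimal clustering in time linear in $n$, plus a term that is singly exponential in $k$ up to logarithmic factors.

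Two gaps remain. The query bounds differ by a factor $\log^2(k/\alpha)/\log k$. The exponent in the running time is $\tilde O(k/\alpha^2)$, while the conditional lower bound is $\Omega(k/\alpha)$. Our results are theoretical, and the enumeration in Algorithm 2 is not meant to be practical. The estimator of Section 3 runs in polynomial time, and it would be useful to know whether it can guide local search on sequence data.

## References

- A. Aggarwal, A. Deshpande, and R. Kannan. Adaptive sampling for k-means clustering. APPROX, 2009.
- D. Arthur and S. Vassilvitskii. k-means++: The advantages of careful seeding. SODA, 2007.
- M.-F. Balcan, A. Blum, and A. Gupta. Approximate clustering without the approximation. SODA, 2009.
- M.-F. Balcan and M. Braverman. Finding low error clusterings. COLT, 2009.
- Y. Bartal, M. Charikar, and D. Raz. Approximating min-sum k-clustering in metric spaces. STOC, 2001.
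- B. Behsaz, Z. Friggstad, M. R. Salavatipour, and R. Sivakumar. Approximation algorithms for min-sum k-clustering and balanced k-median. ICALP, 2015.
- T.-H. H. Chan, M. Dinitz, and A. Gupta. Spanners with slack. ESA, 2006.
- A. Czumaj and C. Sohler. Small space representations for metric min-sum k-clustering and their applications. STACS, 2007.
- D. Feldman and M. Langberg. A unified framework for approximating and clustering data. STOC, 2011.
- W. Fernandez de la Vega, M. Karpinski, C. Kenyon, and Y. Rabani. Approximation schemes for clustering problems. STOC, 2003.
- W. Fernandez de la Vega and C. Kenyon. A randomized approximation scheme for metric MAX-CUT. FOCS, 1998.
- O. Goldreich, S. Goldwasser, and D. Ron. Property testing and its connection to learning and approximation. *Journal of the ACM*, 1998.
- T. F. Gonzalez. Clustering to minimize the maximum intercluster distance. *Theoretical Computer Science*, 1985.
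- P. Indyk. A sublinear time approximation scheme for clustering in metric spaces. FOCS, 1999.
- R. Jaiswal, A. Kumar, and S. Sen. A simple D²-sampling based PTAS for k-means and other clustering problems. *Algorithmica*, 2014.
- Karthik C. S., E. Lee, Y. Rabani, C. Schwiegelshohn, and S. Zhou. A fixed parameter sublinear time approximation scheme for metric min-sum clustering. arXiv:2610.15148, 2026.
- J. Langford, M. Seeger, and N. Megiddo. An improved predictive accuracy bound for averaging classifiers. ICML, 2001.
- C. Mathieu and W. Schudy. Yet another algorithm for dense max cut: Go greedy. SODA, 2008.
- R. E. Schapire, Y. Freund, P. Bartlett, and W. S. Lee. Boosting the margin: A new explanation for the effectiveness of voting methods. *Annals of Statistics*, 1998.
- K. Voevodski, M.-F. Balcan, H. Röglin, S.-H. Teng, and Y. Xia. Efficient clustering with limited distance information. arXiv:1009.5168, 2010.
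- K. Voevodski, M.-F. Balcan, H. Röglin, S.-H. Teng, and Y. Xia. Clustering protein sequences given the approximation stability of the min-sum objective function. arXiv:1101.3620, 2011.
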